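\documentclass[aps,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1|}}
\newcommand{\ks}{\ket{\mathrm s}}
\newcommand{\kp}{\ket{\mathrm D_+}}
\newcommand{\km}{\ket{\mathrm D_-}}
\newcommand{\Tmin}{T_{\mathrm{min}}}
\newcommand{\Uload}{U_{\mathrm{load}}}
\newcommand{\J}{\mathcal J}

\begin{document}

\title{Preparing Floquet states exactly and in minimal time in a periodically driven two-body quantum system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floquet states are usually prepared with slow ramps, which are approximate and become inefficient when the drive is resonant.
We study their preparation for two interacting fermions in a shaken double well, at any frequency and amplitude.
When the modulated bias passes through zero, every Floquet state is shown to be a static ground state which has received a momentum kick.
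It can therefore be prepared with unit fidelity by a single quench, or by shaking alone at fixed tunneling $t$ and interaction $U\neq0$.
The minimal duration over all shaking waveforms is determined to within two periods of the static oscillation, and tends to $\pi^2\hbar/16t$ for the hybridized states of a resonance at high frequency.
Additionally, we locate all degeneracies that can obstruct an adiabatic ramp, and derive a rule for the Floquet state which such a ramp reaches.
\end{abstract}

\maketitle

Periodic driving gives access to effective Hamiltonians that have no simple static realization \cite{Goldman,Bukov,Eckardt}.
Modulating a Hubbard model close to its interaction energy, for instance, creates density-dependent tunneling and can reverse the magnetic exchange \cite{Mentink,Gorg}.
To make use of such a Hamiltonian, one of its eigenstates has to be populated.
The standard tool is a slow ramp of the drive, whose speed is limited by avoided crossings in the quasi-energy spectrum \cite{Breuer,Weinberg}.

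Desbuquois \emph{et al.}\ studied this problem with pairs of fermions in shaken double wells \cite{Desbuquois}.
They found that ramping up the amplitude on resonance does not become adiabatic.
By starting away from the resonance and then tuning the interaction, they reached two of the three Floquet states of the singlet sector in 20~ms.
Faster methods have since been developed for other systems.
Counterdiabatic driving suppresses transitions with additional terms in the Hamiltonian, which are approximated variationally when the available controls are restricted \cite{Schindler}.
A qubit can be rotated into its Floquet state before the drive is switched on suddenly \cite{Gandon}.
Tailored pulses have been designed for condensates and bosonic codes \cite{Dupont,Arrouas,Huang}, with numerical evidence for a speed limit \cite{Arrouas}.
To our knowledge, neither an exact protocol using only the existing controls nor a proven minimal time is available for the interacting double well.

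In this work, we provide both.
We use the model of Ref.~\cite{Desbuquois} and set $\hbar=1$.
The triplet has zero energy and is not affected by the drive.
The singlet \ks\ and the doubly occupied states $\ket{\mathrm D_\pm}=(\ket{{\uparrow\downarrow},0}\pm\ket{0,{\uparrow\downarrow}})/\sqrt2$ evolve in time $\tau$ under $H(\tau)=H_0+\Delta(\tau)S$, with
\begin{align}
H_0={}&-2t\big(\ks\bra{\mathrm D_+}+\mathrm{h.c.}\big)+U\sum_\pm\ket{\mathrm D_\pm}\bra{\mathrm D_\pm},\notag\\
S={}&\kp\bra{\mathrm D_-}+\km\bra{\mathrm D_+}.
\label{model}
\end{align}
Here $t>0$ is the tunneling, $U$ the on-site interaction, and $\Delta$ the bias generated by accelerating the lattice.
The static energies are $U$ and $E_\pm=(U\pm\Omega)/2$, where $\Omega=\sqrt{U^2+16t^2}$.
The ground state is $\cos\alpha_0\ks+\sin\alpha_0\kp$, with $\cot2\alpha_0=U/4t$ and $0<\alpha_0<\pi/2$.
The drive is $\Delta(\tau)=K_0\,\omega\sin\omega\tau$.
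A step of the lattice velocity produces a short bias pulse of area $\theta$ and applies the operator $e^{-i\theta S}$, which we call a kick.

We begin with the structure of the Floquet states.
For any $t$, $U$, $\omega$ and $K_0$, and more generally for any periodic bias with $\Delta(-\tau)=-\Delta(\tau)$, there is a basis of Floquet states which at $\tau=0$ have the form
\begin{equation}
\ket{\psi_{\mathrm F}}=e^{-i\theta S}\big(\cos\alpha\,\ks+\sin\alpha\,\kp\big),
\label{boost}
\end{equation}
with $0\le\alpha\le\pi/2$.
This is derived in Appendix~\ref{ap:states}, together with exact expressions for $\alpha$, $\theta$ and the micromotion.
The bracket is the ground state of a static double well with parameters $U_0/t_0=4\cot2\alpha$, where $\alpha=0,\pi/2$ are understood as limits.
Thus, no ramp is needed.
One prepares this ground state, and at $\tau=0$ applies the kick, switches to $(t,U)$ and starts the drive at full amplitude.
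The idea of a sudden start is that of Ref.~\cite{Gandon}, and the role of an initial kick is familiar from the high-frequency expansion \cite{Goldman}.
Equation~(\ref{boost}) shows that here one kick and one static ratio are sufficient to all orders.

Changing $U$ suddenly is difficult with a Feshbach resonance.
We therefore keep $t$ and $U\neq0$ fixed and use only the motion of the lattice.
Let $\Tmin$ be the infimum of the times in which the ground state of $H_0$ can be transferred exactly to the state (\ref{boost}), up to a global phase.
All integrable waveforms $\Delta(\tau)$ are allowed, with kicks and without any limit on the amplitude.
Our main result, proven in Appendix~\ref{ap:shaking}, is that the transfer is always possible and that
\begin{equation}
|\Tmin-T_0|\le\frac{4\pi}{\Omega},
\label{main}
\end{equation}
where
\begin{equation}
T_0=|\alpha-\alpha_0|\times
\begin{cases}
\pi/(4t), & |U|\ge4t,\\
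2/|U|, & |U|<4t.
\end{cases}
\label{T0}
\end{equation}
The drive enters only through the singlet fraction $\cos^2\alpha$ of the target.
For a fixed value of $|\alpha-\alpha_0|>0$, the relative uncertainty in Eq.~(\ref{main}) vanishes for both strong and weak interactions.
If the Floquet state is accepted at any phase of the drive, $\Tmin$ decreases by at most one driving period, since the remainder of the cycle leads back to (\ref{boost}).

The protocol consists of kicks of area $\pi$, each of which effectively reverses the sign of $t$, followed by one final kick.
Until that last step the state remains on the Bloch sphere spanned by \ks\ and \kp, and the waiting times follow from spherical trigonometry.
Such sequences, including their factor $\pi/2$ relative to the elementary speed limit $|\dot\alpha|\le2t$, are known for two-level systems with a bounded control \cite{Boscain}, and related speed limits were derived in Ref.~\cite{Hegerfeldt}.
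Equation~(\ref{boost}) makes them applicable to the Floquet problem.
The lower bound in Eq.~(\ref{main}) then shows that no waveform gains at leading order by using the third level.
The kicks do not have to be instantaneous: except for a discrete set of values of $\alpha$, they can be replaced by short smooth pulses while keeping the transfer exact.

On an $l$-photon resonance $U=l\omega$ with $\J_l(K_0)\neq0$, where $\J_l$ is a Bessel function, the two hybridized states have $\alpha=\pi/4+O(t/\omega)$.
For fixed $l\neq0$ and $K_0$, their minimal preparation time is therefore
\begin{equation}
\Tmin=\frac{\pi^2}{16\,t}+O(1/\omega).
\label{resonant}
\end{equation}
The leading term depends neither on the amplitude nor on the order of the resonance.
In contrast, an adiabatic ramp has to resolve the gap $4t|\J_l(K_0)|$, which can be arbitrarily small.

For the parameters of Ref.~\cite{Desbuquois}, $t/h=445$~Hz and $\omega/2\pi=2$~kHz, the resonance lies at $U/h=1.60$~kHz.
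Three kicks then prepare any of the three Floquet states in at most $3\pi/\Omega=0.63$~ms, for any $K_0$.
This is more than thirty times shorter than the two-step ramp.

We now turn to adiabatic ramps, which remain useful when the parameters are not known precisely.
The sinusoidal drive conserves a generalized parity \cite{Grossmann,CreffieldPlatero}, so that only crossings between quasi-energies of equal parity matter.
We represent all Floquet states in one parity class, where quasi-energies are defined modulo $2\omega$.
Let $M$ be the real symmetric tridiagonal matrix with indices $n\ge1$ and elements
\begin{equation}
M_{nn}=n\omega-\chi_n\frac{4t^2}{n\omega},\qquad M_{n,n+1}=\frac{K_0\,\omega}{2},
\label{M}
\end{equation}
where $\chi_n=1$ for even $n$ and $\chi_n=0$ for odd $n$.
In Appendix~\ref{ap:ramps} we prove that, for $K_0\neq0$, two quasi-energies coincide \emph{if and only if both $U$ and $-U$ are eigenvalues of $M$}.
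Both are then equal to the energy of the triplet.
For $t<\omega$, there is consequently no degeneracy at any interaction strength as long as $0<K_0<K_c$, where $K_c$ is the amplitude at which the lowest eigenvalue of $M$ vanishes.
This threshold is sharp and satisfies
\begin{equation}
j_0\sqrt{1-t^2/\omega^2}\le K_c\le j_0,
\label{Kc}
\end{equation}
with $j_0\approx2.405$ the first zero of $\J_0$.
The lower bound coincides with Creffield's empirical curve for the destruction of tunneling of a single particle \cite{Creffield}.
Exact crossings are also known in the driven two-level system \cite{Kohler}, and in the quantum Rabi model, where they are likewise pinned to special energies \cite{Braak}.

The absence of degeneracies determines the outcome of every slow ramp within this region.
Suppose that the drive is switched on from the ground state at a non-resonant interaction $\Uload$, and that $U$ and $K_0$ are then brought to given final values.
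The final state depends on the path only through the integer
\begin{equation}
N=\Big\lfloor\frac{\Omega}{2\omega}\Big\rfloor+\Big\lfloor\frac{E_++\omega}{2\omega}\Big\rfloor
\quad\text{at } U=\Uload.
\label{N}
\end{equation}
Two ramps reach the same Floquet state exactly when their values of $N$ agree modulo three.
For the parameters above, $K_c>2.34$.
We find $N=0$ for $\Uload/h$ between $-3.58$ and $1.60$~kHz, and $N=1$ between $1.60$ and $3.58$~kHz, which are the two cases observed in Ref.~\cite{Desbuquois}.
The third state, $N=2$, is reached by loading between $3.58$ and $5.87$~kHz.

In conclusion, every Floquet state of the shaken double well can be prepared exactly with the controls that define the model, including on resonance.
We have obtained the minimal time for shaking alone at leading order in both interaction regimes, and classified the adiabatic ramps below a sharp amplitude threshold.
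None of the general statements relies on a high-frequency expansion.

These results are analytic, and the numbers quoted are evaluations of the formulas.
They concern isolated, symmetric, single-band double wells.
An uncompensated bias $\delta$ changes the prepared state by at most $|\delta|T$ in norm during a sequence of length $T$, which can be significant in a trapped array.
For $|U|$ comparable to $4t$, as in Ref.~\cite{Desbuquois}, the margin in Eq.~(\ref{main}) exceeds $T_0$, and we have not determined the exact optimum.
Finding it, and making the sequences robust to an inhomogeneous bias, would be natural steps toward the fast loading of connected lattices.

\appendix

\section{Floquet states of the modulated double well}
\label{ap:states}

In this appendix we first derive Eq.~(\ref{boost}) from time reversal. Afterwards, the sinusoidal drive is reduced to a scalar recurrence. We write a general state as
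\begin{equation}
\ket\psi=c\,\ks+d_1\kp-i\,d_2\km .
\label{coords}
\end{equation}
A kick leaves $c$ unchanged and rotates the vector $\mathbf d=(d_1,d_2)$ by the angle $\theta$.

\subsection{Time reversal}

Let $\Theta$ be complex conjugation of $(c,d_1,d_2)$.
Then $\Theta H_0\Theta=H_0$ and $\Theta S\Theta=-S$.
For an odd bias this gives $\Theta H(\tau)\Theta=H(-\tau)$, so the propagator $F$ over one period obeys $\Theta F\Theta=F^{-1}$.
If $F\ket\psi=\mu\ket\psi$, then $F\Theta\ket\psi=\Theta\mu^{-1}\ket\psi=\mu\Theta\ket\psi$.
Each eigenspace of $F$ is thus invariant under $\Theta$, and has an orthonormal basis with real coordinates.
Up to a sign, a real unit vector can be written as $c=\cos\alpha\ge0$ and $\mathbf d=\sin\alpha\,(\cos\theta,\sin\theta)$. This is Eq.~(\ref{boost}).

\subsection{Sinusoidal drive}

Let $P$ be the reflection of the double well, which changes the sign of \km\ only.
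Since $PH(\tau)P=H(\tau+\pi/\omega)$, we have $F=W^2$, where $W$ is the propagator over half a period followed by $P$.
The eigenvectors of $W$ with eigenvalue $e^{-i\pi\epsilon/\omega}$ correspond one to one to the solutions
\begin{equation}
\ket{\psi(\tau)}=e^{-i\epsilon\tau}\sum_n e^{in\phi}\big(c_n\ks+a_n\ket{\mathrm D_n}\big).
\label{modes}
\end{equation}
Here $\phi=\omega\tau-\pi/2$, the state $\ket{\mathrm D_n}$ is \kp\ for even $n$ and \km\ for odd $n$, and $c_n=0$ for odd $n$.
The Schr\"odinger equation becomes
\begin{align}
(\epsilon-n\omega-U)\,a_n&=\tfrac12K_0\omega\,(a_{n-1}+a_{n+1})-2t\,c_n,\notag\\
(\epsilon-n\omega)\,c_n&=-2t\,a_n\qquad(n\text{ even}).
\label{comb}
\end{align}
This is the eigenvalue problem of the operator $\mathcal K=H-i\omega\partial_\phi$ in one parity class.
It is real and self-adjoint on square-summable sequences, with three eigenvalues per interval $2\omega$.

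For $K_0\neq0$ and $\epsilon\notin2\omega\mathbb Z$, eliminating $c_n$ gives
\begin{align}
&b_na_n=a_{n-1}+a_{n+1},\label{three}\\
&b_n=\frac{2}{K_0\omega}\Big[\epsilon-n\omega-U-\frac{4t^2\chi_n}{\epsilon-n\omega}\Big].\notag
\end{align}
As in Ref.~\cite{Autler}, the decaying solutions are continued fractions, $a_n/a_{n-1}=1/(b_n-1/(b_{n+1}-\dots))$ and likewise for $n\to-\infty$.
Matching them fixes $\epsilon$, and Eq.~(\ref{modes}) gives the complete micromotion.
For a normalized real solution, setting $\tau=0$ yields
\begin{align}
\cos\alpha&=\sum_k(-1)^kc_{2k},\notag\\
e^{i\theta}\sin\alpha&=\sum_k(-1)^k(a_{2k}+ia_{2k+1}),
\label{angles}
\end{align}
where the overall sign is chosen such that $\cos\alpha\ge0$.

Consider now $U=l\omega$.
At $t=0$ the eigenvalue $\epsilon=0$ is twofold degenerate and separated by $\omega$ from the rest of the spectrum.
Its eigenvectors are $c_0=1$ and $a_n=(-1)^n\J_{n+l}(K_0)$, and tunneling couples them with the matrix element $-2t\J_l(K_0)$.
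If this is non-zero, analytic perturbation theory \cite{Kato} gives their two equal-weight superpositions, up to $O(t/\omega)$.
Hence $\alpha=\pi/4+O(t/\omega)$.
Since $\alpha_0$ is within $O(t/\omega)$ of $0$ or $\pi/2$, Eq.~(\ref{resonant}) follows from Eq.~(\ref{main}).
For $l=1$, Eq.~(\ref{angles}) gives the kick $\theta=\pm\pi/2-K_0$ at leading order.

\section{Preparation by shaking}
\label{ap:shaking}

In the following we construct the protocols and then bound the duration of all other waveforms. We define $\rho=2|\alpha-\alpha_0|$, which we take to be positive since otherwise one kick suffices. We also define $\kappa\in(0,\pi/2]$ by
\begin{equation}
\sin(\kappa/2)=\min(4t,|U|)/\Omega .
\label{kappa}
\end{equation}

\subsection{Pulse sequence}

On the Bloch sphere of \ks\ and \kp, the state $\cos\alpha\ks+\sin\alpha\kp$ is the point $(\sin2\alpha,0,\cos2\alpha)$.
Free evolution is a rotation at the rate $\Omega$ about the ground state $\mathbf n=(4t,0,U)/\Omega$.
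A $\pi$ kick is a rotation by $\pi$ about the $z$ axis.
In the frame which undoes these kicks, each of them switches the rotation axis between $\mathbf n$ and $\mathbf n'=(-4t,0,U)/\Omega$.
It suffices to reach the point $(\sin2\alpha,0,\cos2\alpha)$ in this frame.
A final kick of area $\theta$ or $\theta-\pi$, according to the parity of the number of previous kicks, then produces (\ref{boost}).

Let $\mathbf m=\mathbf n'$ for $|U|\ge4t$ and $\mathbf m=-\mathbf n'$ otherwise.
The angle between $\mathbf n$ and $\mathbf m$ is $\kappa$.
On the great circle $y=0$ we use the arc length $q$, with $q=0$ at $\mathbf n$ and $q=\kappa$ at $\mathbf m$.
The target lies at $|q|=\rho$.
We reach it by alternating rotations, in the spirit of Refs.~\cite{Lowenthal,Boscain}.

First, we kick and rotate about $\mathbf m$ by an angle $\beta\le\pi$.
This brings the state to a distance $r$ from $\mathbf n$, where
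\begin{equation}
\sin(r/2)=\sin\kappa\,\sin(\beta/2),
\end{equation}
so that every $r\in(0,2\kappa]$ is available.
Second, we kick and rotate about $\mathbf n$ until the state is at $q=r$ or at $q=-r$, as desired.
With $B\in[0,\pi/2]$ given by $\cot B=\cos\kappa\tan(\beta/2)$, the required angles are $B$ and $\pi+B$ for $|U|\ge4t$, and $2\pi-B$ and $\pi-B$ otherwise.
These two arcs take at most $3\pi/\Omega$.

Half turns about $\mathbf n$ and $\mathbf m$ act as $q\to-q$ and $q\to2\kappa-q$.
A pair of them takes $2\pi/\Omega$ and shifts $q$ by $\pm2\kappa$, depending on their order.
We choose $j=\lceil\rho/2\kappa\rceil$ and $r=\rho-2(j-1)\kappa$, and append $j-1$ pairs.
The target is reached in a time
\begin{equation}
T\le\frac{(2j+1)\pi}{\Omega}\le\frac{\pi\rho}{2\min(4t,|U|)}+\frac{3\pi}{\Omega},
\label{upper}
\end{equation}
where we used $\kappa\ge2\sin(\kappa/2)$.
For $|U|\ge4t$ this is $T\le T_0+3\pi/\Omega$.
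In the example of the main text, $\kappa\approx84^\circ$ and $\rho<132^\circ$, so that $j=1$.

For $|U|<4t$ we have $T_0=\rho/|U|$.
The point $\mathbf n$ lies at a distance $\kappa/2$ from the equator, hence $\rho\le(\pi+\kappa)/2$.
Moreover, $\kappa\le\pi|U|/\Omega$ by Eq.~(\ref{kappa}).
If $\kappa\ge\pi/3$, then $|U|\ge\Omega/2$ and $T_0\le3\pi/2\Omega$, and Eq.~(\ref{upper}) gives $T\le T_0+4\pi/\Omega$.

If $\kappa<\pi/3$, then $\rho+\kappa<\pi$, and we instead apply equally spaced $\pi$ kicks.
By the Trotter formula, the evolution tends to a rotation about $z$ at the rate $|U|$ as the spacing decreases.
After a rotation by $\varphi\in(\rho+\kappa,\pi)$, the distance from $\mathbf n$ is at least $\varphi-\kappa>\rho$.
For a sufficiently small but finite spacing, the distance therefore equals $\rho$ exactly at some time before $\varphi/|U|$.
From then on we rotate about $\mathbf n$, and meet the target within $2\pi/\Omega$.
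Letting $\varphi\to\rho+\kappa$ gives $\Tmin\le T_0+3\pi/\Omega$.
This completes the upper bound in Eq.~(\ref{main}).

\subsection{Lower bounds}

Take any waveform which performs the transfer in a time $T$, and let $\Phi(\tau)$ be its integral, including the kicks.
In the frame where $\mathbf d$ is rotated back by $\Phi$,
\begin{equation}
i\dot c=-2t\,\mathbf b\cdot\mathbf d,\qquad i\dot{\mathbf d}=U\mathbf d-2t\,c\,\mathbf b,
\label{frame}
\end{equation}
with the real unit vector $\mathbf b=(\cos\Phi,-\sin\Phi)$.
Dot products are taken without complex conjugation.
At the initial and final times, $\mathbf d$ is a phase factor times a real vector, of length $\sin\alpha_0$ and $\sin\alpha$ respectively.

\subsubsection{Strong interactions}

Let $\mathbf e$ be the real unit vector along the longer of these two vectors, and set $A=\arcsin|\mathbf e\cdot\mathbf d|$.
At one end of the protocol $A=\max(\alpha,\alpha_0)$, and at the other $A\le\min(\alpha,\alpha_0)$.
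Thus $A$ has to change by at least $|\alpha-\alpha_0|$.
Since $A$ is the Fubini--Study angle to the subspace $\mathbf e\cdot\mathbf d=0$, its change along any curve of states is at most the length of that curve.

We remove the phase $e^{-iU\tau}$ from $\mathbf d$, which does not affect $A$.
The Hamiltonian becomes $V=-2t(e^{iU\tau}\ket{\mathbf b}\bra{\mathrm s}+\mathrm{h.c.})$, with $\|V\|\le2t$.
We set $V=0$ after $T$, and divide time into intervals of length $\ell=\pi/|U|$.
Within one interval, let $G(\tau)$ be the propagator and $X(\tau)$ the integral of $V$, both counted from its start.

We have $X(\ell)=-(\ket{\mathbf g}\bra{\mathrm s}+\mathrm{h.c.})$ with $\mathbf g=2t\int e^{iU\tau}\mathbf b\,d\tau$.
Because $\mathbf e\cdot\mathbf b$ is real and at most one in modulus,
\begin{equation}
|\mathbf e\cdot\mathbf g|\le2t\max_\varphi\int_0^\ell|\cos(U\tau+\varphi)|\,d\tau=\frac{4t}{|U|}.
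\end{equation}
Along the curve $e^{-iuX(\ell)}\ket\psi$ with $0\le u\le1$, the derivative of $\mathbf e\cdot\mathbf d$ is $i(\mathbf e\cdot\mathbf g)\,c$, and $|c|\le\cos A$.
Hence $e^{-iX(\ell)}$ changes $A$ by at most $4t/|U|$.

To compare with the true evolution, we use
\begin{align}
\Big\|\frac{d}{d\tau}\big(G^{-1}e^{-iX}\big)\Big\|
&=\Big\|\int_0^1\!\big(V-e^{-iuX}Ve^{iuX}\big)du\Big\|\notag\\
&\le\tfrac12\|[X,V]\|\le4t^2\tau .
\end{align}
The curve $G(\ell)G(\tau)^{-1}e^{-iX(\tau)}\ket\psi$ therefore joins $G(\ell)\ket\psi$ to $e^{-iX(\ell)}\ket\psi$ with a length of at most $2t^2\ell^2$.
Summing over at most $T/\ell+1$ intervals gives
\begin{equation}
|\alpha-\alpha_0|\le\Big(\frac T\ell+1\Big)\frac{4t}{|U|}\Big(1+\frac{\pi^2t}{2|U|}\Big).
\end{equation}
For $|U|\ge4t$, using $1/(1+x)\ge1-x$ and $T_0\le\pi^2/8t$, we obtain
\begin{equation}
T\ge T_0-\frac{\pi^4/16+\pi}{|U|}\ge T_0-\frac{3\pi}{|U|}.
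\end{equation}
If $T_0\le4\pi/\Omega$, the lower bound in Eq.~(\ref{main}) is trivial.
Otherwise $\Omega>32t/\pi$, hence $|U|>3\Omega/4$ and $T\ge T_0-4\pi/\Omega$.

\subsubsection{Weak interactions}

Here the bottleneck is a quantity that only the interaction can change, $Q=c^2-\mathbf d\cdot\mathbf d$.
Its modulus is the two-fermion concurrence of Ref.~\cite{Schliemann}.
Equation~(\ref{frame}) gives $\dot Q=2iU(c^2-Q)$.
At a given time, choose the global phase such that $Q\ge0$, and write $(c,id_1,id_2)=\mathbf x+i\mathbf y$ with real vectors $\mathbf x,\mathbf y$.
These are orthogonal and satisfy $2|\mathbf x||\mathbf y|=\sqrt{1-Q^2}$.
Orthogonality implies $|\mathrm{Im}\,c^2|=2|x_1y_1|\le|\mathbf x||\mathbf y|$.
Therefore, almost everywhere,
\begin{equation}
\Big|\frac{d|Q|}{d\tau}\Big|\le2|U|\,|\mathrm{Im}\,c^2|\le|U|\sqrt{1-|Q|^2},
\end{equation}
and $\eta=\arccos|Q|$ changes at a rate of at most $|U|$.

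For the state (\ref{boost}), $\eta=\pi/2-|\pi/2-2\alpha|$.
For $|U|<4t$ we have $|\pi/2-2\alpha_0|=\kappa/2$, so that $\eta$ must change by at least $\rho-\kappa$.
This yields $T\ge T_0-\pi/\Omega$ and completes the proof of Eq.~(\ref{main}).

\subsection{Pulses of finite duration}

Consider the sequence leading to Eq.~(\ref{upper}), and assume that $\rho$ is not a multiple of $2\kappa$, so that $0<\beta<\pi$.
We replace each kick of area $\theta_k$ by a pulse $(\theta_k/w)f(\tau/w)$, where $f$ is smooth, supported in $[0,1]$ and has unit integral.
We also insert two pulses with adjustable areas $\xi_1,\xi_2$ at times $\sigma_1,\sigma_2$ within the first arc.
In the variable $u=\tau/w$, a pulse is generated by $wH_0+\theta_kf(u)S$.
The final state thus depends smoothly on $w$, also at $w=0$.
We show that at $w=\xi_1=\xi_2=0$ its derivatives with respect to $\xi_1$, $\xi_2$ and the durations of the first two arcs span the four real directions of the state space.

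The two durations displace the point $\mathbf p$ between these arcs along $\mathbf m\times\mathbf p$ and $\mathbf n\times\mathbf p$.
These directions are independent because $\mathbf p$ is not in the plane $y=0$, and they span the tangent plane of the Bloch sphere.

To first order, the areas change only the amplitude of \km, by a common phase factor times $\sum_k\xi_kz(\sigma_k)$, with $z(\sigma)=e^{iU\sigma}d_1(\sigma)$.
After the first kick the state is not an eigenstate of $H_0$.
Hence $z(\sigma)=C_+e^{iE_+\sigma}+C_-e^{iE_-\sigma}$ with $C_\pm\neq0$.
For $U\neq0$, the frequencies $|E_\pm|$ are distinct and non-zero, so $z$ cannot stay on a line through the origin during any time interval.
We can therefore choose $z(\sigma_1)$ and $z(\sigma_2)$ independent over the reals.

The remaining evolution is unitary and preserves the rank.
By the implicit function theorem, for every sufficiently small $w>0$ a correction of order $w$ to the four parameters restores unit fidelity.

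\subsection{Drives without time-reversal symmetry}

The Floquet states of other periodic drives need not have the form (\ref{boost}), but they can still be prepared exactly.
Evolve any target backward under $H_0$.
The imbalance $\langle S\rangle$ is a sum of two sinusoids with frequencies $E_+$ and $|E_-|$.
Its values at the backward times $0$, $\pi/E_+$, $\pi/|E_-|$ and $\pi/E_++\pi/|E_-|$ add up to zero, so it vanishes within $\pi\Omega/4t^2$.
At that instant $\mathbf d$ is a complex multiple of a real vector, and a kick maps the state onto the Bloch sphere.
At most half a turn brings it to the circle $y=0$, every point of which is reached by the sequence above.
We make no claim of optimality in this case.

\section{Degeneracies and adiabatic ramps}
\label{ap:ramps}

\subsection{Location of the degeneracies}

Let $K_0\neq0$.
If $\epsilon\notin2\omega\mathbb Z$, any two eigenvectors solve Eq.~(\ref{three}).
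Their Wronskian $a_na'_{n+1}-a_{n+1}a'_n$ is independent of $n$ and tends to zero, so they are proportional.

Otherwise we may shift to $\epsilon=0$.
The second line of Eq.~(\ref{comb}) then forces $a_0=0$, and gives $c_n=2ta_n/n\omega$ for even $n\neq0$.
The first line at $n=0$ only determines $c_0=K_0\omega(a_1+a_{-1})/4t$.
The remaining equations split into two independent problems,
\begin{equation}
(M+U)\,a^+=0,\qquad(M-U)\,a^-=0,
\end{equation}
with $a^+_n=a_n$ and $a^-_n=(-1)^na_{-n}$ for $n\ge1$.
Each has at most one independent solution, since the first component determines all others.
The multiplicity of $\epsilon=0$ is thus two exactly when both $U$ and $-U$ are eigenvalues of $M$.

It also follows that a level passes through the triplet energy $\epsilon=0$ exactly when $U$ or $-U$ is an eigenvalue of $M$.
For $t\to0$, the decaying solution for an eigenvalue $\lambda$ is $(-1)^n\J_{n-\lambda/\omega}(K_0)$, and it must vanish at $n=0$.
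The condition then reduces to $\J_{U/\omega}(K_0)\J_{-U/\omega}(K_0)=0$, which is the known second-order result for the sign reversal of the exchange \cite{Mentink,Tierz}.

\subsection{Threshold amplitude}

The lowest eigenvalue $\lambda_1$ of $M$ is an infimum of affine functions of $K_0$ and hence concave.
It tends to $-\infty$ at large $K_0$.
At $K_0=0$ it equals $\min(\omega,2\omega-2t^2/\omega)$, which is positive for $t<\omega$.
It therefore has a unique positive zero $K_c$.
Below $K_c$ all eigenvalues are positive, and $U$ and $-U$ cannot both be among them.
At $K_c$ there is a degeneracy for $U=0$, so the threshold is sharp.

Let $M_0(K_0)$ be the matrix for $t=0$.
By the Bessel solution above, it is positive definite exactly for $0\le K_0<j_0$.
The inequality $M\le M_0$ gives $K_c\le j_0$.
Conversely, with $\gamma^2=1-t^2/\omega^2$ we have $M_{nn}\ge\gamma^2n\omega$ for even $n$.
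Let $\tilde a$ be obtained from $a$ by multiplying the even components by $\gamma$. Then
\begin{equation}
\langle a,M(K_0)\,a\rangle\ge\langle\tilde a,M_0(K_0/\gamma)\,\tilde a\rangle ,
\end{equation}
which is positive for $K_0<\gamma j_0$. This proves Eq.~(\ref{Kc}).

\subsection{Following a Floquet state}

Consider a smooth path $(U,K_0)$, parametrized by $\sigma=\tau/T\in[0,1]$, along which an eigenvalue $\epsilon$ of $\mathcal K$ is simple.
Piecewise smooth paths are treated segment by segment.
We use the standard adiabatic expansion \cite{Breuer,Weinberg}.
The real normalized eigenvector $u$ is orthogonal to $\partial_\sigma u$, so the equation $(\mathcal K-\epsilon)v=i\partial_\sigma u$ has a unique solution orthogonal to $u$.
Both $u$ and $v$ are smooth in $\sigma$ with values in the domain of $\mathcal K$, where the Fourier series converge uniformly in $\phi$.
The function $e^{-i\int\epsilon\,d\tau}(u+v/T)$, evaluated at $\phi=\omega\tau+\phi_0$, solves the Schr\"odinger equation up to a term of norm $\|\partial_\sigma v\|/T^2$.
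By Duhamel's formula, the state follows $u$ with an error $O(1/T)$, uniformly in $\phi_0$.

It remains to identify $u$.
We order the eigenvalues as $\epsilon_k\le\epsilon_{k+1}$, so that $\epsilon_{k+3}=\epsilon_k+2\omega$ and labels equal modulo three describe the same state.
Since $\det W=-e^{-2\pi iU/\omega}$, we can fix the origin of the labels by
\begin{equation}
\epsilon_k+\epsilon_{k+1}+\epsilon_{k+2}=2U+(2k+1)\omega .
\label{label}
\end{equation}
With this choice each $\epsilon_k$ is continuous in $U$ and $K_0$, and a path without degeneracies conserves $k$.

At $K_0=0$ the eigenvalues are $E_\pm$ and $U+\omega$, modulo $2\omega$.
The ground state is non-degenerate if neither $\Omega$ nor $E_++\omega$ is a multiple of $2\omega$, which is what we mean by a non-resonant $\Uload$.
The three eigenvalues in $[E_-,E_-+2\omega)$ are then
\begin{equation*}
E_-,\quad E_+-2\omega\Big\lfloor\frac{\Omega}{2\omega}\Big\rfloor,\quad U+\omega-2\omega\Big\lfloor\frac{E_++\omega}{2\omega}\Big\rfloor .
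\end{equation*}
Their sum is $2U+\omega-2N\omega$, with $N$ from Eq.~(\ref{N}).
By Eq.~(\ref{label}), the ground state carries the label $k=-N$.
It keeps this label along every path that subsequently stays in $0<K_0<K_c$, which proves the rule of the main text.
For large $\Uload$ the two terms of $N$ increase alternately in unit steps, so that all three Floquet states can be reached.

\begin{thebibliography}{99}
\bibitem{Goldman} N. Goldman and J. Dalibard, Phys. Rev. X \textbf{4}, 031027 (2014).
\bibitem{Bukov} M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. \textbf{64}, 139 (2015).
\bibitem{Eckardt} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).
\bibitem{Mentink} J. H. Mentink, K. Balzer, and M. Eckstein, Nat. Commun. \textbf{6}, 6708 (2015).
\bibitem{Gorg} F. G\"org \emph{et al.}, Nature \textbf{553}, 481 (2018).
\bibitem{Breuer} H. P. Breuer and M. Holthaus, Z. Phys. D \textbf{11}, 1 (1989).
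\bibitem{Weinberg} P. Weinberg \emph{et al.}, Phys. Rep. \textbf{688}, 1 (2017).
\bibitem{Desbuquois} R. Desbuquois, M. Messer, F. G\"org, K. Sandholzer, G. Jotzu, and T. Esslinger, Phys. Rev. A \textbf{96}, 053602 (2017), arXiv:1703.07767.
\bibitem{Schindler} P. M. Schindler and M. Bukov, Phys. Rev. Lett. \textbf{133}, 123402 (2024).
\bibitem{Gandon} A. Gandon, C. Le Calonnec, R. Shillito, A. Petrescu, and A. Blais, Phys. Rev. Applied \textbf{17}, 064006 (2022).
\bibitem{Dupont} N. Dupont \emph{et al.}, New J. Phys. \textbf{25}, 013012 (2023).
\bibitem{Arrouas} F. Arrouas \emph{et al.}, C. R. Phys. \textbf{24} (S3), 173 (2023).
\bibitem{Huang} T. Huang, L. Du, and L. Guo, arXiv:2601.08782.
\bibitem{Boscain} U. Boscain and P. Mason, J. Math. Phys. \textbf{47}, 062101 (2006).
\bibitem{Hegerfeldt} G. C. Hegerfeldt, Phys. Rev. Lett. \textbf{111}, 260501 (2013).
\bibitem{Grossmann} F. Grossmann, T. Dittrich, P. Jung, and P. H\"anggi, Phys. Rev. Lett. \textbf{67}, 516 (1991).
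\bibitem{CreffieldPlatero} C. E. Creffield and G. Platero, Phys. Rev. B \textbf{65}, 113304 (2002).
\bibitem{Creffield} C. E. Creffield, Phys. Rev. B \textbf{67}, 165301 (2003).
\bibitem{Kohler} S. Kohler and J. Casado-Pascual, arXiv:2601.05783.
\bibitem{Braak} D. Braak, Phys. Rev. Lett. \textbf{107}, 100401 (2011).
\bibitem{Autler} S. H. Autler and C. H. Townes, Phys. Rev. \textbf{100}, 703 (1955).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966).
\bibitem{Lowenthal} F. Lowenthal, Rocky Mountain J. Math. \textbf{1}, 575 (1971).
\bibitem{Schliemann} J. Schliemann, J. I. Cirac, M. Ku\'s, M. Lewenstein, and D. Loss, Phys. Rev. A \textbf{64}, 022303 (2001).
\bibitem{Tierz} M. Tierz, arXiv:2501.05416.
\end{thebibliography}

\end{document}
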